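\documentclass[aps,prd,twocolumn,letterpaper,amsmath,amssymb]{revtex4}
\begin{document}

\title{LHC Limits on Fourth Generation Neutrinos\\
Across the Dirac--Majorana Mixing Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We use the trilepton sample of the ATLAS $WWW$ measurement to constrain
fourth generation neutrinos with both Dirac and Majorana masses. We derive
an analytic lower bound on the fiducial signal cross-section which holds
for every mixing angle. Combined with an estimate of the detector
efficiency, it excludes a lighter neutrino decaying to $\mu W$ with mass
between 100 and 220 GeV throughout the mixing space, and up to 255 GeV at
its two ends. The corresponding LEP limit is 80--90 GeV, and the projected
Tevatron reach was 150--175 GeV.
\end{abstract}

\maketitle

\section{Introduction}

The neutrino of a fourth generation may have a Dirac mass and a Majorana
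mass of similar size. It then splits into two Majorana states $N_1$ and
$N_2$, which share the coupling to the $Z$ according to a mixing angle
$\theta$. Higgs data rule out a fourth generation with a single Higgs
doublet~\cite{Eberhardt}, but that argument depends on the scalar
sector~\cite{Das}. Pair production through the $Z$ is fixed by the gauge
charges, and so tests the neutrinos without reference to the scalars or to
the heavy quarks.

For the decay $N_1\to\mu W$, LEP excluded a pure Majorana neutrino below
about 90 GeV~\cite{L3}. Mixing weakens this to about 80
GeV~\cite{Carpenter}. Rajaraman and Whiteson~\cite{RW} found that a
same-sign dimuon search at the Tevatron could reach 150--175 GeV, depending
on $\theta$, apart from a band at 83--97 GeV. That was an expected
sensitivity. We know of no observed limit beyond LEP's which covers the
mixing space.

The closest LHC results concern vectorlike doublets. ATLAS excludes a
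doublet coupled to muons up to 1270 GeV~\cite{VLL}, using the production of
a degenerate charged partner as well as of the neutral state. From neutral
pairs alone, Derm\'{\i}\v{s}ek {\it et al.} excluded masses up to about 300
GeV with 8 TeV data~\cite{Dermisek}. Kawamura and Shin obtained 620 GeV
with 13 TeV data, mainly from the same process, using selections whose
efficiency drops below 200 GeV~\cite{Kawamura}. These studies treat a Dirac
fermion with a vector coupling. As we will see, its cross-section is about
six times that of a Majorana neutrino and about ten times that at the least
favorable mixing, so the mass limits do not carry over.

In this article we set a limit on the mixing space from the
$\mu^\pm\mu^\pm e^\mp$ and $e^\pm e^\pm\mu^\mp$ events counted in the ATLAS
observation of $WWW$ production~\cite{WWW}. This final state is a known
signature of Majorana neutrinos~\cite{Izaguirre}, and the same measurement
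has been applied to triplet scalars~\cite{Maharathy}. We use no simulation.
The signal rate above the lepton thresholds is bounded analytically. The
detector efficiency is an estimate, and we give the value which the
exclusion requires at each mass.

We first express the production rates through a published cross-section and
work out the decay distributions. We then bound the acceptance, compare
with the data, and conclude.

\section{Production and Decay of the Two Neutrinos}

We work in the setting of Ref.~\cite{RW}. The left-handed neutrino is
$P_L(cN_1+isN_2)$, where $c=\cos\theta$, $s=\sin\theta$ and
\begin{equation}
c^2=\frac{M_2}{M_1+M_2},\qquad \frac12<c^2\le1 .
\end{equation}
The $Z$ couples with strength $g/(2\cos\theta_W)$ to
\begin{equation}
-\frac{c^2}{2}\bar N_1\gamma^\mu\gamma^5N_1+isc\,\bar N_1\gamma^\mu N_2
-\frac{s^2}{2}\bar N_2\gamma^\mu\gamma^5N_2 .
\label{eq:current}
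\end{equation}
The charged lepton is heavy, and the decays $N_1\to\ell W$ and
$N_2\to N_1Z^{(*)}$ are prompt. As in Ref.~\cite{RW}, this leaves out a
narrow strip at the Dirac point, where $M_2-M_1$ is at most a few GeV. We
treat decays at tree level with a narrow $W$. We count only $N_1N_1$ and
$N_1N_2$ production through the Drell--Yan process; $N_2N_2$ production and
gluon fusion would add signal.

Let $d\sigma_0(Q)$ be the Drell--Yan cross-section for one species of
massless neutrino, with pair mass $Q$. For two particles of mass $m$, set
$x=4m^2/Q^2$, $\beta=\sqrt{1-x}$ and $k=\beta\cos\vartheta$, where
$\vartheta$ is the production angle. Vector and axial couplings multiply
$d\sigma_0$ by the standard factors
\begin{equation}
\frac{d\rho_{V,A}}{dk}=\frac38\,(1+k^2\pm x),\qquad |k|<\beta ,
\label{eq:angular}
\end{equation}
which integrate to $\rho_V=\beta(1+x/2)$ and $\rho_A=\beta^3$. We write
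$\sigma_{V,A}(m)=\int\rho_{V,A}\,d\sigma_0$.

For a vector coupling between unequal masses, define $\bar m=(M_1+M_2)/2$
and $D^2=1-(M_2-M_1)^2/Q^2$, and let $\bar\beta$ be the velocity for mass
$\bar m$. The momentum of each particle is $D\bar\beta Q/2$, and
\begin{equation}
\frac{d\rho_{12}}{d\cos\vartheta}
=\frac38D^3\bar\beta\,(2-\bar\beta^2\sin^2\vartheta).
\label{eq:unequal}
\end{equation}
This is $D^3$ times the vector distribution for mass $\bar m$. Above
threshold $D\ge2sc$, so Eq.~(\ref{eq:current}) gives
\begin{equation}
\sigma_{11}=c^4\sigma_A(M_1),\qquad
\sigma_{12}\ge2s^2c^2(2sc)^3\sigma_V(\bar m),
\label{eq:rates}
\end{equation}
with $\bar m=M_1/(2s^2)$.

Both rates follow from the cross-section $\sigma_H(m)$ for a degenerate
neutral higgsino pair, which equals that for a neutral vectorlike lepton.
The higgsino current is $i\bar\chi_1\gamma^\mu\chi_2$, so
$\sigma_V=\sigma_H/2$. For the axial rate we use
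\begin{equation}
\frac{d}{dx}\,\frac{\rho_A}{x}=-\frac{\rho_V}{x^2}.
\end{equation}
Integrating from $x$ to 1, and then against $d\sigma_0$, we find
\begin{equation}
\sigma_A(m)=m^2\int_m^\infty\sigma_H(m')\,\frac{dm'}{m'^3}.
\label{eq:identity}
\end{equation}
This holds for any $d\sigma_0$. It therefore transfers the parton densities
and the QCD corrections from the higgsino calculation.

\begin{table}[t]
\caption{Cross-section for $\tilde\chi^0_1\tilde\chi^0_2$ production with
degenerate higgsinos at 13 TeV, at NLO+NLL~\cite{xsec}. The last row is in
units of $10^{11}$ fb GeV$^4$.}
\label{tab:xs}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$m$ (GeV)&100&150&200&300&400&450&500&600\\
$\sigma_H$ (fb)&3277&715&244&51.0&15.7&9.44&5.91&2.53\\
$m^4\sigma_H$&3.28&3.62&3.91&4.13&4.01&3.87&3.69&3.28
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:xs} shows that $m^4\sigma_H$ varies slowly, with one broad
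maximum. We therefore use $\sigma_H\ge K/m^4$ on an interval with upper end
$m_*$. In the units of the table, $K=3.27$ on 100--600 GeV, $K=3.6$ on
150--500 GeV, and $K=3.87$ on 200--450 GeV. Equation~(\ref{eq:identity})
then gives
\begin{equation}
\sigma_A(M_1)\ge\hat\sigma\equiv
\frac{K}{6M_1^4}\left(1-\frac{M_1^6}{m_*^6}\right).
\end{equation}

The extra $Z^{(*)}$ in an $N_1N_2$ event can trigger a lepton veto or a $b$
veto. To allow for this we count these events with weight $1/2$. From
Eq.~(\ref{eq:rates}),
\begin{equation}
\sigma_{11}+\tfrac12\sigma_{12}\ge R\,\hat\sigma,\qquad
R=c^4+384\,c^5s^{13},
\label{eq:R}
\end{equation}
where the second term is kept only if $\bar m\le m_*$. For $c^2\ge3/4$ the
first term alone exceeds 0.56. For $1/2\le c^2\le3/4$ we have
$\bar m\le2M_1$, so the second term is available for $M_1\le225$ GeV. In
this range $R$ is convex in $c^2$, with minimum 0.551 at $c^2\simeq0.685$.
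Hence $R\ge0.55$ for every mixing angle, and $R\to1$ at both ends.

We now turn to the decays. Every event contains two $N_1$'s. We call the
lepton from $N_1\to\ell W$ primary, and a lepton from the $W$ secondary.
Suppose that the primaries are electrons or muons, in any proportion. We
count events in which one $N_1$ gives an $e^\pm\mu^\mp$ pair and the other
gives its primary and no further $e$ or $\mu$. Whatever the flavor of this
third lepton, exactly one choice of its charge avoids a same-flavor
opposite-sign (SFOS) pair.

Fix the momenta of the two $N_1$'s, and let their joint spin state be
arbitrary. For a neutrino with momentum $P$ and spin vector $a$, the decay
$N_1\to\ell^\mp\ell'^\pm\nu$ has
\begin{equation}
|{\cal M}|^2\propto
\big[(P\mp M_1a)\cdot p_{\ell'}\big]\,(p_\ell\cdot p_\nu).
\label{eq:ME}
\end{equation}
Its decay matrix is thus the unpolarized distribution times
$1\pm\vec\sigma\cdot\vec n'$, where $\vec n'$ is the direction of the
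secondary in the $N_1$ frame. For the other neutrino we integrate over the
$W$ decay. This leaves $1\mp\alpha\,\vec\sigma\cdot\vec n$, where $\vec n$
is the direction of the primary and
\begin{equation}
\alpha=\frac{1-2w}{1+2w},\qquad w=\frac{m_W^2}{M_1^2}.
\end{equation}
The accepted charges come in two conjugate assignments. In their sum the
terms linear in the spins cancel, as is familiar for Majorana
fermions~\cite{Balantekin}. What remains is the product of the two
unpolarized distributions, times
\begin{equation}
1\pm\alpha\,\big\langle(\vec\sigma\cdot\vec n)\otimes
(\vec\sigma\cdot\vec n')\big\rangle\ \ge\ 1-|\alpha| .
\label{eq:spin}
\end{equation}

The correlation term vanishes when either decay is integrated out. Each
decay taken alone is therefore unpolarized, and the charges are acceptable
with probability exactly $1/2$. Since either neutrino can supply the
$e\mu$ pair, the branching fraction is
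\begin{equation}
B=2\cdot\tfrac12\,B_\ell B_h\ge0.080 .
\end{equation}
Here $B_\ell=0.108$ is the $W$ branching fraction to one lepton flavor, and
$B_h=0.745$ is that to hadrons or a hadronically decaying $\tau$. The
result does not depend on the proportion of electrons and muons.

\section{Experimental Limits}

The trilepton region of Ref.~\cite{WWW} uses 139 fb$^{-1}$ at 13 TeV, and
requires
\begin{itemize}
\item exactly three isolated leptons with $p_T>p_0=20$ GeV and
$|\eta|\lesssim2.5$, one of them above 27 GeV;
\item no SFOS pair and no $b$-tagged jet.
\end{itemize}
There is no cut on other jets, missing momentum or invariant masses. We
define $\sigma_{\rm fid}$ as the cross-section for the events described
above with all three leptons above $p_0$, with $N_1N_2$ weighted by $1/2$.
All other losses are collected in an efficiency $\epsilon$.

We first find how often a lepton falls below threshold. Consider a massless
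particle emitted isotropically with energy $E$ in the rest frame of a
parent, whose ratio of transverse momentum to mass is $\sinh\xi$. Put
$p=p_T/E$. The invariant distribution is
\begin{equation}
\frac{p\,dp\,d\phi\,d\eta}{4\pi}\,
\delta\big(p\cosh\xi\cosh\eta-p\sinh\xi\cos\phi-1\big),
\end{equation}
with $\eta$ and $\phi$ measured from the rapidity and azimuth of the
parent. Integrating over $\eta$ and setting $\nu=\cos\phi$,
\begin{equation}
\frac{dP}{dp}=\frac p\pi\int_{f_->0}\frac{d\nu}{\sqrt{(1-\nu^2)f_-f_+}},
\end{equation}
where $f_\pm=1+p\nu\sinh\xi\pm p\cosh\xi$.

Define $\lambda$ by $1-p^2\lambda=\kappa f_-/f_+$, with
$\kappa=(1+pe^\xi)(1+pe^{-\xi})$. Then
\begin{align}
|d\lambda/d\nu|&=\kappa\sinh2\xi/f_+^2,\nonumber\\
(e^{2\xi}-\lambda)(\lambda-e^{-2\xi})&=\kappa(1-\nu^2)\sinh^22\xi/f_+^2,
\end{align}
and so
\begin{equation}
\frac{dP}{dp}=p\left\langle
\frac{\Theta(1-p^2\lambda)}{\sqrt{1-p^2\lambda}}\right\rangle .
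\label{eq:density}
\end{equation}
The average is over $\lambda=e^{2\xi}\cos^2\psi+e^{-2\xi}\sin^2\psi$ with
$\psi$ uniform. The substitution $\lambda\to1/\lambda$ shows that
$\langle\lambda^{-1}\varphi(\lambda)\rangle=\langle\varphi(1/\lambda)\rangle$
for any function $\varphi$. Integrating Eq.~(\ref{eq:density}) therefore
gives $P(p>t)=\langle(1-t^2/\lambda)_+^{1/2}\rangle$, where the subscript
denotes the positive part. Equivalently, $p^2$ has the same distribution as
\begin{equation}
e^{2\xi}n_1^2+e^{-2\xi}n_2^2 ,
\label{eq:law}
\end{equation}
where $(n_1,n_2,n_3)$ is an isotropic unit vector. (Related properties of
transverse boosts and thresholds are studied in Refs.~\cite{Tovey,Soft}.)

Two bounds follow. Since $|n_1|$ is uniform on $[0,1]$,
\begin{equation}
P(p<t)\le t\,e^{-\xi}.
\label{eq:boosted}
\end{equation}
For $t<1$ there is also a bound which holds for every boost,
\begin{equation}
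P(p<t)\le F(t)\equiv\frac{t^2}{\sqrt{2-2t^4}} .
\label{eq:F}
\end{equation}
To prove it, let $q=e^{-\xi}$ and first take $q\le t$. Write
$n_2^2=(1-n_1^2)\cos^2\chi$, with $\chi$ uniform. Then $p<t$ requires
\begin{equation}
n_1^2<\frac{q^2(t^2-q^2\cos^2\chi)}{1-t^4}.
\end{equation}
By concavity of the square root, this has probability at most
$[q^2(t^2-q^2/2)/(1-t^4)]^{1/2}\le F(t)$. For $q\ge t$ and $p<t$, expand
Eq.~(\ref{eq:density}) in powers of $\lambda$. The coefficients are
positive, and the moments $\langle\lambda^n\rangle$ are the Legendre
polynomials $P_n(\cosh2\xi)$, which increase with $\xi$. The probability is
thus largest at $q=t$, where we have already bounded it.

A primary lepton has $E=M_1(1-w)/2$, so from now on
\begin{equation}
t=\frac{2p_0}{M_1(1-w)} .
\end{equation}
For $t<1$ it passes the threshold with probability at least
$G=[1-F(t)]_+$.

Once the primary is fixed, so is the momentum of the $W$. By
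Eq.~(\ref{eq:ME}), the secondary in an unpolarized decay has weight
$y(1-y)$, where $y=2P\cdot p_{\ell'}/M_1^2$. An isotropic $W$ decay would
make $y$ uniform on $[w,1]$. The density relative to an isotropic decay is
therefore at most
\begin{equation}
h=\max_{w\le y\le1}\frac{6y(1-y)}{(1-w)(1+2w)} .
\end{equation}
With $m_W=80.4$ GeV we have $F(2p_0/m_W)<0.181$. Whatever the direction of
the primary, the secondary passes with probability at least $H=1-0.181\,h$.

The two neutrinos can be combined in two ways. We may use the inequality in
Eq.~(\ref{eq:spin}). Alternatively we may subtract the failure probability
of one neutrino from the success probability of the other, which involves
only the separate unpolarized decays. The acceptance is thus at least
\begin{equation}
A=\max\big\{(1-|\alpha|)G^2H,\ GH-(1-G)\big\},
\end{equation}
and
\begin{equation}
\sigma_{\rm fid}\ge B\,A\,R\,\hat\sigma .
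\label{eq:main}
\end{equation}
The bound $A$ holds for all momenta and spins of the two $N_1$'s. It
therefore covers the cascade and any initial state radiation.

Near $M_1=100$ GeV the primaries pass only because the neutrinos are
boosted, and we need the transverse spectrum. For this step we use Born
kinematics. The condition $m_T>m_0$ on a particle of mass $m$ reads
$|k|<v$, with $v^2=1-4m_0^2/Q^2$. Over this range Eq.~(\ref{eq:angular})
integrates to $\frac34v[1+v^2/3\pm z(1-v^2)]$, where $z=m^2/m_0^2$. This is
linear in $z$, and so
\begin{equation}
\sigma_{V,A}(m_T>m_0)=\frac{1\pm z}2\,\sigma_V(m_0)
+\frac{1\mp z}2\,\sigma_A(m_0).
\end{equation}
Inserting our bounds on $\sigma_V$ and $\sigma_A$,
\begin{equation}
\sigma_{V,A}(m_T>m_0)\ge\frac{K}{6m^4}\,z^2(2\pm z)-\frac{K}{2m_*^4}.
\label{eq:tail}
\end{equation}
The last term is less than 1.3 fb for $m_*=600$ GeV. It accounts for the
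cutoff in Eq.~(\ref{eq:identity}), and makes the inequality valid for
$m_0>m_*$ as well.

In an $N_1N_1$ event both neutrinos have the same $\xi$, and by
Eq.~(\ref{eq:boosted}) each primary passes with probability at least
$(1-te^{-\xi})_+$.

In an $N_1N_2$ event, the decay $N_2\to N_1Z^{(*)}$ is isotropic once the
$N_1$ spin and the $Z^{(*)}$ decay angles are summed over, because the
vertex conserves parity. After Eq.~(\ref{eq:spin}) is used, the primary is
thus isotropic in the $N_2$ frame. Its energy $E'$ in that frame is uniform
between $Ee^{\pm\zeta}$, where $\zeta$ is the rapidity of the $N_1$. Hence
$\langle1/E'\rangle=\zeta/(E\sinh\zeta)\le1/E$, and Eq.~(\ref{eq:boosted})
applies with the boost of the $N_2$.

Let $\bar\xi$ be the boost of the equal-mass pair in
Eq.~(\ref{eq:unequal}). The true transverse momentum is
$D\bar m\sinh\bar\xi\ge\sqrt{M_1M_2}\sinh\bar\xi$. Both neutrinos therefore
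have $\sinh\xi\ge\tan\theta\sinh\bar\xi$, which implies
$e^{-\xi}\le e^{-\bar\xi}\cot\theta$.

We now integrate the product of the two passing probabilities by parts
against Eq.~(\ref{eq:tail}). The result is
\begin{align}
\sigma_{\rm fid}&\ge B(1-|\alpha|)H
\left[\frac{K}{6M_1^4}\,X-1.3\ {\rm fb}\right],\label{eq:low}\\
X&=c^4I_-(t)+128\,c^5s^{13}I_+(t\cot\theta),\nonumber
\end{align}
where, with $z=4q^2/(1+q^2)^2$,
\begin{align}
I_\pm(t)={}&(2\pm1)(1-t)_+^2\nonumber\\
&+2t\int_0^1(1-tq)_+\,z^2(2\pm z)\,dq .
\end{align}
The integrals are elementary, since $q=\tan(\omega/2)$ gives
$z=\sin^2\omega$. At $M_1=100$, 105 and 110 GeV one finds $I_-=0.244$,
0.333 and 0.405. At arguments 1, 1.25 and 1.5 one finds $I_+=0.653$, 0.396
and 0.242. The minimum of $X$ lies at $c^2\simeq0.63$--$0.65$.
Table~\ref{tab:bound} lists the bounds (\ref{eq:main}) and (\ref{eq:low})
at the least favorable mixing.

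\begin{table}[t]
\caption{Lower bounds on $\sigma_{\rm fid}$, from Eq.~(\ref{eq:low}) in the
first three rows and Eq.~(\ref{eq:main}) in the others. A mass is excluded
if $\epsilon>\epsilon_{\min}$. The last row is for $R=1$; the others hold
for every mixing angle.}
\label{tab:bound}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$M_1$ (GeV)&$t$&$H$&$\min X$&$A$&$\sigma_{\rm fid}$ (fb)&$\epsilon_{\min}$\\
\hline
100&1.131&0.694&0.112& &2.89&0.062\\
105&0.921&0.707&0.159& &3.64&0.049\\
110&0.781&0.720&0.198& &4.03&0.045\\
120&0.605&0.740& &0.365&4.22&0.043\\
150&0.374&0.758& &0.582&3.03&0.059\\
180&0.278&0.758& &0.661&1.66&0.108\\
200&0.239&0.755& &0.684&1.20&0.150\\
220&0.210&0.753& &0.698&0.834&0.216\\
\hline
255&0.174&0.749& &0.711&0.839&0.215
\end{tabular}
\end{ruledtabular}
\end{table}

ATLAS observes 79 events in this region. The post-fit backgrounds other
than $WWW$ sum to $54.2\pm3.4$. The $WWW$ yield is $34.8\pm5.2$ at a signal
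strength of 1.61~\cite{WWW}, which corresponds to 21.6 events at the
standard model rate. We therefore take a total background of $75.8\pm5$. In
the Gaussian approximation, the 95\% C.L. limit $N$ on the signal in the
CL$_s$ method~\cite{Read} solves
\begin{equation}
\Phi\!\left(\frac{79.5-75.8-N}{\sqrt{75.8+N+5^2}}\right)
=0.05\,\Phi\!\left(\frac{79.5-75.8}{\sqrt{75.8+5^2}}\right),
\end{equation}
where $\Phi$ is the normal distribution function. This gives $N=24.4$,
which we round up to 25. Thus
\begin{equation}
\epsilon\,\sigma_{\rm fid}<0.18\ {\rm fb},
\end{equation}
and the last column of Table~\ref{tab:bound} follows.

It remains to assign a value to $\epsilon$. This step is an estimate, and
the mass limits are conditional on it. Table~\ref{tab:eff} gives the
factors we adopt for BR$(N_1\to\mu W)=100\%$.

\begin{table}[t]
\caption{Estimated efficiency for $\mu^\pm\mu^\pm e^\mp$ events with all
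three leptons above 20 GeV.}
\label{tab:eff}
\begin{ruledtabular}
\begin{tabular}{lcc}
 &$M_1=100$ GeV&$M_1\ge220$ GeV\\ \hline
Coverage in $\eta$&0.61&0.74\\
Each muon&0.72&0.88\\
Electron&0.55&0.60\\
$b$ veto&0.80&0.80\\
Nearby jets and leptons&0.60&0.85\\
Trigger and 27 GeV cut&0.90&0.95\\ \hline
$\epsilon$&0.075&0.22
\end{tabular}
\end{ruledtabular}
\end{table}

For the coverage we take the leptons to be isotropic in the pair frame. We
take the pair rapidity $Y$ to be flat until one parton carries half of the
proton momentum. The entries are the averages of
$\frac18[\tanh(2.47-Y)+\tanh(2.47+Y)]^3$ at typical pair masses of 400 and
700 GeV.

The lepton and veto entries are guided by the performance that ATLAS quotes
for comparable working points~\cite{VLL,DCH}. Muon identification exceeds
95\%, and tight electron identification reaches 88\%. Multivariate
isolation rises from about 60\% at 20 GeV to a plateau of 90--95\%. The
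electron charge requirement keeps 81--96\%, and about one charm jet in
three is $b$-tagged. The last two entries are our own allowances. They are
more severe at low mass, where the primaries are soft and lie close to the
$W$ decay products. Our weight of $1/2$ for $N_1N_2$ events is also an
allowance, to be compared with the 63\% of $Z$ decays that go to neutrinos
or to $u$, $d$ and $s$ quarks.

At every mass in Table~\ref{tab:bound}, $\epsilon_{\min}$ lies below a
linear interpolation between the two estimates. With these efficiencies the
data exclude
\begin{equation}
100\ {\rm GeV}\le M_1\le220\ {\rm GeV}
\end{equation}
at 95\% C.L. for every mixing angle. The upper edge moves to 255 GeV for a
pure Majorana neutrino and next to the Dirac strip. For $c^2\ge3/4$ the
exclusion follows from $N_1N_1$ production alone, and does not depend on
how $N_2$ decays.

The upper edge scales roughly as $\epsilon^{1/4}$. It would still be 180
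GeV for every mixing angle if $\epsilon$ were 0.11, half of our estimate.
The lower edge is more sensitive, since the margin at 100 GeV is only 20\%.

The bounds on $\sigma_{\rm fid}$ are unchanged if $N_1$ decays to any
mixture of $eW$ and $\mu W$, and only $\epsilon$ must be reevaluated. A
branching fraction $B_\tau$ to $\tau W$ multiplies them by $(1-B_\tau)^2$.

\section{Conclusions}

We have bounded the trilepton rate of fourth generation neutrinos from
below, uniformly in the mixing angle. With the efficiencies of
Table~\ref{tab:eff}, existing ATLAS data exclude $N_1\to\mu W$ for masses
of 100--220 GeV across the mixing space, and up to 255 GeV at its ends.
These are observed limits. Their upper edges are more than twice those of
LEP, and 70--80 GeV above the projected Tevatron reach.

We have not closed the window between the LEP limit and 100 GeV, which
contains the band identified in Ref.~\cite{RW} and calls for lower lepton
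thresholds. Nor have we treated the exact Dirac point, where the analyses
of Refs.~\cite{Dermisek,Kawamura} are the natural tools. A detector
simulation would replace our estimate of $\epsilon$, and could be extended
to selections with harder cuts, which should reach higher masses.

\end{document}
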